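\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}
\title[A short proof of uniform Manin--Mumford over function fields]{A short proof of the uniform quantitative Manin--Mumford theorem for curves over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Pro}[Thm]{Proposition}
\newcommand{\hNT}{h_{\operatorname{NT}}}
\begin{document}

\begin{abstract}
Looper, Silverman and Wilms showed that an Abel--Jacobi image of a non-isotrivial curve of genus $g\ge 2$ over a function field contains at most $16g^2+32g+124$ torsion points. We give a short proof of their theorem, including all its refinements and its Bogomolov-type extension, with smaller constants. One test function on the reduction graph replaces \c{C}inkir's inequalities, and the arithmetic Hodge index theorem on the square of the curve is no longer needed. The same local estimate also leads to bounds that are linear in $g$.
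\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a smooth projective curve of genus $g\ge 2$ with Jacobian $J$. Every divisor $D$ of degree $1$ on $X$ gives an embedding
\[j_D\colon X\to J,\quad P\mapsto P-D.\]
The Manin--Mumford conjecture, a theorem of Raynaud \cite{Ray83}, says that in characteristic $0$ only finitely many torsion points lie on $j_D(X)$. Versions in positive characteristic are due to Scanlon \cite{Sca01} and to Pink and R\"ossler \cite{PR04}. Two later developments form the background of this paper.

\subsection*{Uniform and quantitative bounds}
The number of torsion points was bounded in terms of $g$ alone by K\"uhne \cite{Kuh21} in characteristic $0$, and by Yuan \cite{Yua26} over number fields and, in the non-isotrivial case, over all function fields. For non-isotrivial curves over function fields, Looper, Silverman and Wilms \cite{LSW21} obtained the explicit bound $16g^2+32g+124$. Yu, Yuan and Zhou \cite{YYZ26} have extended their method to number fields, keeping the estimates of \cite{LSW21} at the finite places.

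\subsection*{Lower bounds for Zhang's invariant}
The proofs in \cite{LSW21,Yua26,YYZ26} all rely on \c{C}inkir's solution \cite{Cin11} of a conjecture of Zhang \cite{Zha10}, which bounds the invariant $\varphi$ of a reduction graph from below by the length of the graph. The constants in \cite{LSW21} also require \c{C}inkir's bound for the invariant $\lambda$ and his separate treatment of genus $3$ in \cite{Cin15}. For Riemann surfaces, Wilms \cite{Wil26} recently found a short proof of a lower bound for $\varphi$ by testing an energy form against matrix-valued functions.\\

In this paper we give a simpler proof of the theorem of Looper, Silverman and Wilms, which uses none of \c{C}inkir's results. Throughout, $K=k(B)$ is the function field of a smooth projective connected curve $B$ over an algebraically closed field $k$ of arbitrary characteristic. A curve over $K$ is non-isotrivial if its base change to $\overline{K}$ does not descend to $k$.

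\begin{Thm}\label{mainthm}
Let $X/K$ be a non-isotrivial smooth projective geometrically connected curve of genus $g\ge 2$, and let $D\in\operatorname{Div}^1(X)$. Then
\[\#\, j_D(X(\overline{K}))\cap J(\overline{K})_{\operatorname{tors}}\le b(g),\]
where we may take
\begin{enumerate}
\item[(i)] $b(g)=14g^2$ in all cases,
\item[(ii)] $b(g)=3g^2-2g$ if $J$ has everywhere potentially good reduction,
\item[(iii)] $b(g)=10g+27$ if $\operatorname{char}k=0$ or $X$ is hyperelliptic,
\item[(iv)] $b(g)=3g+1$ if the hypotheses of both \textup{(ii)} and \textup{(iii)} hold.
\end{enumerate}
If $X$ itself has everywhere potentially good reduction, there is at most one such point.
\end{Thm}

This is the case $\epsilon=0$ of a statement about points of small height. We write $\omega_a^2$ for the self-intersection number of Zhang's admissible dualizing sheaf, and $\hNT$ for the N\'eron--Tate height attached to $\mathcal{L}=\mathcal{O}_J(\Theta+[-1]^*\Theta)$, where $\Theta$ is a theta divisor.

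\begin{Thm}\label{thm_bogomolov}
Let $X$, $D$ and $b(g)$ be as in Theorem \ref{mainthm}. For $0\le\epsilon<\frac{1}{8(g-1)}$ we have
\[\#\left\{P\in X(\overline{K})~|~\hNT(j_D(P))\le\epsilon\omega_a^2\right\}\le\frac{b(g)}{1-8(g-1)\epsilon}.\]
If $X$ has everywhere potentially good reduction and $\epsilon<\frac{1}{4(g^2-1)}$, this set has at most one element.
\end{Thm}

These two theorems imply every clause of \cite[Theorems 1.1 and 1.3]{LSW21}, as we check at the end of Section \ref{sec_proof}.

We keep the strategy of \cite{LSW21}, which is to sum the admissible pairing over all pairs of small points. For each reduction graph $\Gamma_v$, let $c(\Gamma_v)$ be the mean of the diagonal values of its Green function with respect to the admissible measure. For $s\ge2$ torsion points, the whole proof is the chain
\[\frac{s(s-1)}{s+\frac{2g-3}{3}}\,\omega_a^2\le 4g(g-1)\sum_{v\in|B|}c(\Gamma_v)\le 9g\sum_{v\in|B|}\varphi(\Gamma_v)\le\frac{9g(3g-1)}{2}\,\omega_a^2.\]
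In the first step we complete a square instead of applying the Elkies-type bound of Baker and Rumely \cite{BR07}. This replaces the supremum of the Green function by the mean $c(\Gamma_v)$ and saves a factor of order $g$. The second step is the main new point. It follows from the Cauchy--Schwarz inequality with a suitable test function, and it takes the place of \cite{Cin11,Cin15}. Because of the saving in the first step, a weak inequality suffices in the third. It is due to de Jong \cite{dJo18} and says only that the cube of one nef line bundle is non-negative. Thus Carney's arithmetic Hodge index theorem \cite{Car20} on $X^2$ drops out as well.

Besides standard identities for admissible metrics, which we state where they are needed, we quote two inequalities. Both are quoted in \cite{LSW21} for the same purposes. The theorem of Par\v{s}in and Szpiro handles curves with good reduction everywhere, and Zhang's inequality \eqref{equ_zhang} enters only in cases (iii) and (iv). No result of \cite{LSW21} is used in the proof of the two theorems.

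If we do combine our local estimates with \cite[Proposition 6.1]{LSW21}, we get a linear bound in every characteristic.

\begin{Cor}\label{cor}
Theorems \ref{mainthm} and \ref{thm_bogomolov} hold in all cases with $b(g)=19g+40$.
\end{Cor}

The $2g+2$ Weierstrass points of a hyperelliptic curve in characteristic different from $2$ show that this order of growth is optimal.

\subsection*{Outline}
Section \ref{sec_graphs} contains the estimates on graphs. Section \ref{sec_admissible} collects the facts on the admissible pairing, and Section \ref{sec_difference} gives the lower bound for $\omega_a^2$. The two theorems are proved in Section \ref{sec_proof} and the corollary in Section \ref{sec_cor}.

\section{Polarized metrized graphs}\label{sec_graphs}

In this section we prove the two local estimates. From the theory of metrized graphs we take only Zhang's construction of the admissible measure and its Green function \cite[Section 3 and Appendix]{Zha93}.

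Let $\Gamma$ be a finite connected graph whose edges are intervals of positive length. After subdividing, we may assume that no edge is a loop. We orient the edges, and we write $dx$ for the length measure and $\delta$ for the total length. Suppose that each vertex $p$, of valency $n_p$, carries an integer $g_p\ge 0$ such that the divisor
\[K_\Gamma=\sum_p(n_p+2g_p-2)p\]
is effective of degree $2g-2$, with $g\ge 2$. Then $\Gamma$ is called a \emph{polarized metrized graph} of genus $g$.

The Laplacian of a continuous piecewise polynomial function $f$ is the measure $\Delta f=-f''dx-\sum_{p\in\Gamma}s_p(f)\delta_p$, where $s_p(f)$ is the sum of the outgoing slopes of $f$ at $p$. For every Lipschitz function $h$ on $\Gamma$, integration by parts gives
\begin{equation}\label{equ_parts}
\int_\Gamma h\,\Delta f=\int_\Gamma h'f'\,dx.
\end{equation}

On an edge of length $\ell$ with end points $p$ and $q$ we put
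\[\beta=\frac{\ell-r(p,q)}{\ell^2}\ge 0,\]
where $r(p,q)$ is the effective resistance in $\Gamma$. Equivalently, $\beta=1/(\ell+R)$, where $R\in(0,\infty]$ is the resistance between $p$ and $q$ after the edge is removed. In particular, $\beta=0$ on a tree. The \emph{admissible measure} is the probability measure
\begin{equation}\label{equ_mu}
\mu=\frac1g\Big(\sum_p g_p\delta_p+\beta\,dx\Big).
\end{equation}
Its \emph{Green function} $G$ is the continuous, symmetric, piecewise polynomial function on $\Gamma\times\Gamma$ with
\[\Delta_yG(x,y)=\delta_x-\mu\quad\text{and}\quad\int_\Gamma G(x,y)\,d\mu(y)=0.\]
We extend $G$ bilinearly to divisors with real coefficients. By \cite[Theorem 3.2 and Lemma 3.7]{Zha93} there is a constant $c=c(\Gamma)$ such that
\begin{equation}\label{equ_c}
G(x,x)+G(x,K_\Gamma)=c\quad\text{for all }x\in\Gamma.
\end{equation}
Zhang's invariant \cite[Theorem 1.3.1]{Zha10} is
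\[\varphi(\Gamma)=-\frac{\delta}{4}+\frac14\int_\Gamma G(x,x)\,d\big((10g+2)\mu-\delta_{K_\Gamma}\big).\]

Everything we need about graphs is contained in the following proposition.

\begin{Pro}\label{pro_graph}
Let $\Gamma$ be a polarized metrized graph of genus $g\ge 2$.
\begin{enumerate}
\item[(a)] For all $x_1,\dots,x_s\in\Gamma$ we have
\[\sum_{i\neq j}G(x_i,x_j)\ge-\Big(s+\frac{2g-3}{3}\Big)c(\Gamma).\]
\item[(b)] We have
\[\varphi(\Gamma)\ge\frac{4(g-1)}{9}\,c(\Gamma)\ge\frac{g-1}{4(5g+1)}\,\delta.\]
If $\Gamma$ is a tree, then $\varphi(\Gamma)=2g\,c(\Gamma)$.
\end{enumerate}
\end{Pro}

The proof takes three lemmas. By \eqref{equ_parts},
\begin{equation}\label{equ_gram}
G(y,z)=\int_\Gamma\partial_xG(x,y)\,\partial_xG(x,z)\,dx,
\end{equation}
so $G$ is positive semidefinite on divisors. We put $u=\frac14G(K_\Gamma,K_\Gamma)$.

\begin{Lem}\label{lem_u}
We have $\varphi(\Gamma)=(2g+1)c+u-\frac{\delta}{4}$ and $0\le u\le\frac{2g-3}{3}c$.
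\end{Lem}
\begin{proof}
Integrating \eqref{equ_c} against $\mu$ and against $\delta_{K_\Gamma}$ gives
\begin{equation}\label{equ_trace}
\int_\Gamma G(x,x)\,d\mu=c,\qquad\int_\Gamma G(x,x)\,d\delta_{K_\Gamma}=(2g-2)c-4u.
\end{equation}
This proves the formula for $\varphi(\Gamma)$ and shows that $c\ge0$. As $K_\Gamma$ is a sum of $2g-2$ points, the Cauchy--Schwarz inequality yields
\[0\le 4u=G(K_\Gamma,K_\Gamma)\le(2g-2)\big((2g-2)c-4u\big).\]
Hence $u\le\frac{(g-1)^2}{2g-1}c$, and we conclude by $3(g-1)^2\le(2g-1)(2g-3)$.
\end{proof}

It remains to bound $\delta$ from above, and we do so one point at a time. For $x$ in the interior of an edge and $y\neq x$ we set
\[f_x(y)=\partial_xG(x,y),\qquad a_x=-\tfrac12\partial_xG(x,K_\Gamma),\qquad\sigma_x=\Big(\int_\Gamma f_x^2\,d\mu\Big)^{1/2}.\]
Note that $\mu(\{x\})=0$. Differentiating the normalization of $G$ gives the first of the following identities, and \eqref{equ_gram} and \eqref{equ_trace} give the other two:
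\begin{equation}\label{equ_moments}
\int_\Gamma f_x\,d\mu=0,\qquad\int_\Gamma a_x^2\,dx=u,\qquad\int_\Gamma\sigma_x^2\,dx=c.
\end{equation}
The next lemma expresses that $f_x$ is the potential of a unit battery inserted at $x$, and that the resulting current has strength $\beta(x)$.

\begin{Lem}\label{lem_battery}
The function $f_x$ is continuous and piecewise affine on $\Gamma\setminus\{x\}$. It takes values in $I_x=[a_x-\frac12,a_x+\frac12]$, and its one-sided limits at $x$ are the end points of $I_x$. For every bounded Borel function $\psi$ on $I_x$,
\begin{equation}\label{equ_coarea}
\int_\Gamma\psi(f_x(y))\,f_x'(y)^2\,dy=\beta(x)\int_{I_x}\psi(t)\,dt.
\end{equation}
\end{Lem}
\begin{proof}
Let $e=[0,\ell]$ be the edge containing $x$, running from $p$ to $q$, and write $\beta=\beta(x)$. Then
\[G(x,y)=\Big(1-\frac x\ell\Big)G(p,y)+\frac x\ell G(q,y)-\frac{\beta}{2g}x(\ell-x)+\mathbf{1}_e(y)\Big(\min(x,y)-\frac{xy}{\ell}\Big),\]
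since, as functions of $x$, the two sides agree at $p$ and $q$ and have the same Laplacian in between. Thus on $e\times e$ we have $G(x,y)=Q(x,y)-\frac12|x-y|$ for a symmetric polynomial $Q$. By \eqref{equ_c}, the limits of $f_x(y)$ as $y\to x^{\pm}$ are therefore
\[\frac12\frac{d}{dx}Q(x,x)\pm\frac12=a_x\pm\frac12.\]

Differentiating the formula for $G$, we find
\[f_x(y)=\frac{G(q,y)-G(p,y)}{\ell}+\frac{\beta}{g}\Big(x-\frac\ell2\Big)+\mathbf{1}_e(y)\Big(\mathbf{1}_{y>x}-\frac y\ell\Big).\]
As a function of $y$, the first term has Laplacian $(\delta_q-\delta_p)/\ell$, so it is affine on every edge and has slope $r(p,q)/\ell^2$ on $e$. The second term is constant. Away from $x$, the third term is continuous, has slope $-1/\ell$ on $e$, and has Laplacian $(\delta_p-\delta_q)/\ell$. Hence $f_x$ is harmonic on $\Gamma\setminus\{x\}$ and has slope $-\beta$ on both sides of $x$. By the maximum principle, its values lie in $I_x$.

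Let $t$ be an interior point of $I_x$ which is not the value of $f_x$ at a vertex. The set $\{f_x>t\}$ is a finite union of segments on which $f_x$ is affine, and the slopes leaving the two ends of each segment add up to $0$. We sum over all segments. Each vertex contributes $0$, the end $x^+$ contributes $-\beta$, and each point $y$ with $f_x(y)=t$ contributes $|f_x'(y)|$. Thus
\[\sum_{f_x(y)=t}|f_x'(y)|=\beta.\]
Now \eqref{equ_coarea} follows by substituting $t=f_x(y)$ on each affine piece where $f_x$ is not constant.
\end{proof}

We come to the key estimate.

\begin{Lem}\label{lem_key}
For every $x$ in the interior of an edge,
\[\frac14-a_x^2\le\beta(x)G(x,x)+\frac{\sigma_x}{\sqrt3}.\]
\end{Lem}
\begin{proof}
We drop the index $x$. Let $H(t)=\mu(\{f\le t\})$ be the distribution function of $f$. Since $0=\int f\,d\mu=a-\frac12+\int_I(1-H)\,dt$, the mean of $H$ on the unit interval $I$ is $m=a+\frac12$. Its variance is
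\begin{equation}\label{equ_variance}
E=\int_I(m-H)^2\,dt=m(1-m)-\int_IH(1-H)\,dt.
\end{equation}
As $m(1-m)=\frac14-a^2$, it suffices to show that $E\le\beta(x)G(x,x)$ and that the last integral is at most $\sigma/\sqrt3$.

For the first claim we use the test function
\[h(y)=\int_{a-1/2}^{f(y)}(m-H(t))\,dt.\]
This integral vanishes when its upper limit is either end point of $I$. By Lemma \ref{lem_battery}, $h$ therefore extends to a Lipschitz function on $\Gamma$ with $h(x)=0$. Fubini's theorem and \eqref{equ_coarea} give
\[\int_\Gamma h\,d\mu=\int_I(m-H)(1-H)\,dt=E,\qquad\int_\Gamma h'(y)^2\,dy=\beta(x)E.\]
By \eqref{equ_parts}, the Cauchy--Schwarz inequality and \eqref{equ_gram},
\[E^2=\Big(\int_\Gamma h\,d(\delta_x-\mu)\Big)^2=\Big(\int_\Gamma h'(y)\,\partial_yG(x,y)\,dy\Big)^2\le\beta(x)E\cdot G(x,x).\]
Hence $E\le\beta(x)G(x,x)$.

The second claim is the classical bound for Gini's mean difference by the standard deviation (see \cite{Pla47}), and we recall its proof. For $0<w<1$ let $\xi(w)=\min\{t\in I~|~H(t)\ge w\}$. Then $\xi(w)\le t$ if and only if $w\le H(t)$. So $\xi$ has the same distribution as $f$, and $\int_0^1\xi^2\,dw=\sigma^2$. Using $\int_0^1(2w-1)\,dw=0$ and $\int_0^1(2w-1)^2\,dw=\frac13$, we get
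\[\int_IH(1-H)\,dt=\int_I\int_{H(t)}^1(2w-1)\,dw\,dt=\int_0^1(2w-1)\xi(w)\,dw\le\frac{\sigma}{\sqrt3}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro_graph}]
(a) Let $F$ be the divisor $x_1+\dots+x_s$. By \eqref{equ_c},
\[\sum_{i\neq j}G(x_i,x_j)=G(F,F)+G(F,K_\Gamma)-sc=G\big(F+\tfrac12K_\Gamma,F+\tfrac12K_\Gamma\big)-u-sc.\]
The first term on the right is non-negative, and Lemma \ref{lem_u} bounds $u$.

(b) By \eqref{equ_mu}, \eqref{equ_trace} and $G(x,x)\ge0$ we have $\int_\Gamma\beta(x)G(x,x)\,dx\le gc$. We insert the bound $\sigma_x/\sqrt3\le\frac1{16}+\frac43\sigma_x^2$ into Lemma \ref{lem_key} and integrate over $\Gamma$. By \eqref{equ_moments} this gives $\frac\delta4-u\le gc+\frac{\delta}{16}+\frac43c$, that is,
\begin{equation}\label{equ_length}
\frac\delta4\le\frac{12g+16}{9}\,c+\frac43\,u.
\end{equation}
Lemma \ref{lem_u} now yields
\[\varphi(\Gamma)\ge\frac{6g-7}{9}\,c-\frac u3\ge\frac{4(g-1)}{9}\,c.\]
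It also turns \eqref{equ_length} into $\frac\delta4\le\frac49(5g+1)c$, which is the second inequality in (b).

If $\Gamma$ is a tree, then $\beta=0$. By Lemma \ref{lem_battery}, $f_x$ is then locally constant with values $a_x\pm\frac12$. Integrating $(f_x-a_x)^2=\frac14$ against $\mu$ gives $\sigma_x^2+a_x^2=\frac14$. Hence $c+u=\frac\delta4$ by \eqref{equ_moments}, and $\varphi(\Gamma)=2gc$ by Lemma \ref{lem_u}.
\end{proof}

\section{The admissible pairing on the curve}\label{sec_admissible}

In this section we state the properties of Zhang's pairing \cite{Zha93} that we use. Let $X/K$ be a smooth projective geometrically connected curve of genus $g\ge2$ whose minimal regular model $\mathcal{X}\to B$ is semistable.

For a closed point $v\in|B|$, let $\Gamma_v$ be the dual graph of the fiber $\mathcal{X}_v$, with edges of length $1$ and with $g_p$ the geometric genus of the component $p$. It is a polarized metrized graph of genus $g$. It is a point exactly when $\mathcal{X}_v$ is smooth, and a tree exactly when $J$ has good reduction at $v$. Let $G_v$ be its Green function, and let $R_v\colon X(K)\to\Gamma_v$ send a point to the component met by its closure. We put
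\[c(X)=\sum_{v\in|B|}c(\Gamma_v),\qquad\varphi(X)=\sum_{v\in|B|}\varphi(\Gamma_v).\]
Smooth fibers contribute $0$ to both sums.

The canonical bundle $\omega$ and the bundles $\mathcal{O}_X(P)$ for $P\in X(K)$ carry canonical admissible metrics. We denote the resulting adelic line bundles by $\omega_a$ and $P_a$. Their intersection pairing is symmetric and bilinear, and by \cite[Sections 4 and 5]{Zha93} it satisfies
\begin{align}
(P_a,Q_a)&=(P\cdot Q)_{\mathcal{X}}+\sum_{v\in|B|}G_v(R_v(P),R_v(Q))\quad\text{for }P\neq Q,\label{equ_pairing}\\
(\omega_a,P_a)&=-(P_a,P_a),\label{equ_adjunction}\\
\hNT(M)&=-(M_a,M_a).\label{equ_height}
\end{align}
Here $(P\cdot Q)_{\mathcal{X}}\ge0$ is the intersection number of the two sections, and $M$ is any integral combination of $\omega$ and rational points that has degree $0$.

The height $\hNT$ extends to a positive semidefinite quadratic form $|\cdot|^2$ on $J(K)\otimes\mathbb{R}$, with bilinear form $\langle\cdot,\cdot\rangle$. For $P\in X(K)$ let $z_P=P-\frac{\omega}{2g-2}\in J(K)\otimes\mathbb{R}$. The following lemma is the well-known admissible form of Mumford's formula \cite{Mum65}.

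\begin{Lem}\label{lem_mumford}
For $P,Q\in X(K)$ we have
\[(P_a,Q_a)=\frac{|z_P|^2+|z_Q|^2}{2g}-\langle z_P,z_Q\rangle-\frac{\omega_a^2}{4g(g-1)}.\]
\end{Lem}
\begin{proof}
By \eqref{equ_adjunction} and \eqref{equ_height},
\begin{align*}
|z_P|^2&=\frac{g}{g-1}(\omega_a,P_a)-\frac{\omega_a^2}{4(g-1)^2},\\
|z_P-z_Q|^2&=(\omega_a,P_a)+(\omega_a,Q_a)+2(P_a,Q_a).
\end{align*}
Use the first identity to eliminate $(\omega_a,P_a)$ and $(\omega_a,Q_a)$ from the second.
\end{proof}

\section{An application of the difference map}\label{sec_difference}

In this section we bound $\omega_a^2$ from below, keeping the notation of Section \ref{sec_admissible}. The inequality below and its proof are due to de Jong \cite[Corollary 1.4]{dJo18} over number fields; see \cite{Yua26} for a version in families over any field. We include the short computation.

\begin{Pro}\label{pro_lowerbound}
We have $\omega_a^2\ge\frac{2}{3g-1}\varphi(X)$. If $X$ is non-isotrivial, then $\omega_a^2>0$.
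\end{Pro}
\begin{proof}
We use the intersection theory of integrable adelic line bundles \cite{Zha95} on $X^2$. Let $\Delta_a$ be the bundle of the diagonal with its admissible metric, and let $\omega_1,\omega_2$ be the pullbacks of $\omega_a$ along the two projections. The projection formula gives $\omega_i^3=0$ and $\omega_1^2\omega_2=\omega_1\omega_2^2=(2g-2)\omega_a^2$. The products involving the diagonal were computed by Zhang \cite[Section 3.5]{Zha10}: for $i,j\in\{1,2\}$,
\[\Delta_a\omega_i\omega_j=\omega_a^2,\qquad\Delta_a^2\omega_i=-\omega_a^2,\qquad\Delta_a^3=\omega_a^2-\varphi(X).\]

Let $\hat{\mathcal{L}}$ be the ample symmetric bundle $\mathcal{L}$ with its canonical metric, and let $\overline{\mathcal{N}}$ be its pullback along the difference map $X^2\to J$, $(P,Q)\mapsto P-Q$. By Tate's limit construction \cite[Section 2]{Zha95}, $\hat{\mathcal{L}}$ is a limit of nef models. The same then holds for $\overline{\mathcal{N}}$, so that $\overline{\mathcal{N}}^3\ge0$. Up to torsion we have
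\[\overline{\mathcal{N}}=2\Delta_a+\omega_1+\omega_2,\]
see \cite[Section 2.3]{Yua26}. This is the identity of adelic line bundles behind the formula for $|z_P-z_Q|^2$ above. Expanding the cube, we obtain
\begin{align*}
0\le\overline{\mathcal{N}}^3&=8\big(\omega_a^2-\varphi(X)\big)-24\omega_a^2+24\omega_a^2+12(g-1)\omega_a^2\\
&=4(3g-1)\omega_a^2-8\varphi(X).
\end{align*}

If some fiber of $\mathcal{X}$ is singular, then $\varphi(X)>0$ by Proposition \ref{pro_graph}(b), and so $\omega_a^2>0$. Otherwise $\omega_a^2=\omega_{\mathcal{X}/B}^2$. For a non-isotrivial smooth family this number is positive, by Par\v{s}in \cite[Proposition 5]{Par68} in characteristic $0$ and by Szpiro \cite[Th\'eor\`eme 1]{Szp81} in positive characteristic.
\end{proof}

If $\operatorname{char}k=0$ or $X$ is hyperelliptic, Zhang \cite[Section 1.4 and Corollary 1.3.3]{Zha10} proved the inequality
\begin{equation}\label{equ_zhang}
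\omega_a^2\ge\frac{2g-2}{2g+1}\varphi(X).
\end{equation}
We use it only for cases (iii) and (iv).

\section{Proof of Theorems \ref{mainthm} and \ref{thm_bogomolov}}\label{sec_proof}

Torsion points have height $0$, so it suffices to prove Theorem \ref{thm_bogomolov}. Let $P_1,\dots,P_s\in X(\overline{K})$ be $s\ge2$ distinct points with $\hNT(j_D(P_i))\le\epsilon\omega_a^2$. A finite extension of $K$ multiplies both $\hNT$ and $\omega_a^2$ by its degree. We may therefore assume that $X$ has semistable reduction and that all $P_i$ are rational. By Proposition \ref{pro_lowerbound} we have $\omega_a^2>0$.

Write $z_i=z_{P_i}$ and $\bar z=\frac1s\sum_iz_i$. The function $z\mapsto\sum_i|z_i-z|^2$ is minimal at $\bar z$. Comparing with its value at $z=D-\frac{\omega}{2g-2}$, we get
\[\sum_i|z_i|^2-s|\bar z|^2=\sum_i|z_i-\bar z|^2\le s\epsilon\omega_a^2.\]
As in \cite[Section 7]{LSW21} and \cite{YYZ26}, we sum the pairing over all ordered pairs of distinct points. Lemma \ref{lem_mumford} and the inequality $\frac{s+g-1}{g}\le s$ give
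\begin{align*}
\sum_{i\neq j}(P_{i,a},P_{j,a})+\frac{s(s-1)}{4g(g-1)}\omega_a^2&=\frac{s+g-1}{g}\sum_i|z_i|^2-s^2|\bar z|^2\\
&\le\frac{s+g-1}{g}\,s\epsilon\omega_a^2.
\end{align*}
By \eqref{equ_pairing} and Proposition \ref{pro_graph}(a), the sum over $i\neq j$ is at least $-(s+\frac{2g-3}{3})c(X)$. Multiplying by $4g(g-1)/s$, we arrive at
\begin{equation}\label{equ_main}
\big(s-1-4(g-1)(s+g-1)\epsilon\big)\,\omega_a^2\le\Big(1+\frac{2g-3}{3s}\Big)\,4g(g-1)\,c(X).
\end{equation}

If $X$ has everywhere potentially good reduction, then $c(X)=0$. In this case \eqref{equ_main}, applied to two of the points, forces $4(g^2-1)\epsilon\ge1$. This proves the last assertion of the theorem.

In general, Proposition \ref{pro_graph}(b) bounds $4g(g-1)c(X)$ by $9g\,\varphi(X)$. In cases (ii) and (iv) all $\Gamma_v$ are trees, and it gives $4g(g-1)c(X)=2(g-1)\varphi(X)$. We bound $\varphi(X)$ by Proposition \ref{pro_lowerbound} in cases (i) and (ii), and by \eqref{equ_zhang} in cases (iii) and (iv). The result is
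\begin{equation}\label{equ_A}
4g(g-1)\,c(X)\le A\,\omega_a^2,
\end{equation}
with $A$ as in the following table.
\[\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c|c}
&\text{(i)}&\text{(ii)}&\text{(iii)}&\text{(iv)}\\\hline
A&\frac{9g(3g-1)}{2}&(g-1)(3g-1)&\frac{9g(2g+1)}{2(g-1)}&2g+1\\\hline
b(g)&14g^2&3g^2-2g&10g+27&3g+1
\end{array}\]
In each case $A\ge g+1$ and $A+\frac{2g}{3}\le b(g)$. For (iii), note that $A=9g+\frac{27g}{2(g-1)}\le9g+27$.

If $s\le A$, we are done. If $s>A$, then $s+g-1\le2(s-1)$, so \eqref{equ_main} and \eqref{equ_A} give
\[(s-1)\big(1-8(g-1)\epsilon\big)\le\Big(1+\frac{2g-3}{3s}\Big)A\le A+\frac{2g-3}{3}.\]
Hence $s\big(1-8(g-1)\epsilon\big)\le A+\frac{2g}{3}\le b(g)$, which proves both theorems.\qed

\subsection*{Comparison of the constants}
Put $m=\min\{9(g-1),8g\}$. The bounds of \cite[Theorem 1.3]{LSW21} hold for $0\le\epsilon<1/m$ and have the form $\lfloor n/(1-m\epsilon)\rfloor+1$; those of \cite[Theorem 1.1]{LSW21} are their values at $\epsilon=0$. Since $m\ge8(g-1)$, we only have to check that $b(g)\le n$.

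In the general case, $n$ equals
\[75\quad(g=2),\qquad\frac{3920}{17}\quad(g=3),\qquad\frac{16g^4+36g^2-26g-2}{(g-1)^2}\quad(g\ge4),\]
so $n\ge16g^2>14g^2$. If $J$ has everywhere potentially good reduction, then $n=10$ for $g=2$ and $n=4g^2+\frac{g+2}{g-1}$ for $g\ge3$, so $n>3g^2-2g$. If $\operatorname{char}k=0$ or $X$ is hyperelliptic, these values of $n$ are halved for $g\ge3$, and in that range $10g+27\le8g^2$ and $3g+1\le2g^2$. Finally, the assertions for curves with everywhere potentially good reduction are the same as ours.

\section{Proof of Corollary \ref{cor}}\label{sec_cor}

A curve of genus $2$ is hyperelliptic, so it is covered by case (iii). Let $g\ge3$. By \cite[Proposition 6.1]{LSW21} we have $\omega_a^2\ge\frac{g-1}{2g+1}\varphi(X)$ in every characteristic. Together with Proposition \ref{pro_graph}(b), this gives \eqref{equ_A} with
\[A=\frac{9g(2g+1)}{g-1}=18g+27+\frac{27}{g-1}.\]
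Since $A\ge g+1$ and $A+\frac{2g}{3}\le19g+40$, the argument of Section \ref{sec_proof} applies with $b(g)=19g+40$.\qed

\end{document}
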